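\documentclass[11pt,a4paper,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\Dx}{\mathrm D_x}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}
\newtheorem{note}{Note}
}

\begin{document}

\par\noindent{\LARGE\bf
A Short Proof of the Group Classification\\
of (1+1)-Dimensional Schr\"odinger Equations\\
with Potentials and Power Nonlinearities\par}

{\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short, self-contained proof of the theorem of Popovych, Ivanova and Eshraghi
on the Lie symmetries of the equations $i\psi_t+\psi_{xx}+|\psi|^\gamma\psi+V(t,x)\psi=0$
with a complex potential~$V$ and a real power $\gamma\ne0$.
All symmetry extensions that contain no arbitrary function are reduced to the single family
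$V=\kappa x^{-2}+ax^2+iw$.
The cases of the classification, their maximality and their inequivalence
are then read off from one curve and one scaling action in the $(a,w)$-plane.
No subalgebras have to be classified.
}\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Schr\"odinger equations with a power nonlinearity describe light beams, plasma waves and
Bose--Einstein condensates. In such models the real part of a potential represents
an external field, and the imaginary part represents gain or loss.
Potentials that allow additional symmetries are natural candidates for exact solution.

Lie symmetries of linear Schr\"odinger equations were computed in the 1970s
by Niederer~\cite{Niederer1972,Niederer1973} and Boyer~\cite{Boyer1974}, among others.
In the nonlinear case, Gagnon and Winternitz~\cite{GW} classified cubic equations
with variable coefficients, and Nikitin and Popovych~\cite{NP} classified
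equations with a general nonlinearity $F(\psi,\psi^*)$.
To classify a class of equations means to list, up to transformations within the class,
the members that have more Lie symmetries than a general member,
and to find their invariance algebras~\cite{Olver,Ovsiannikov}.

This paper concerns the class
\begin{equation}\label{eq}
E:=i\psi_t+\psi_{xx}+|\psi|^\gamma\psi+V(t,x)\psi=0,
\end{equation}
where $V$ is smooth and complex-valued and $\gamma\in\mathbb R\setminus\{0\}$.
Throughout, $\hg=(4-\gamma)/\gamma$.
Popovych, Ivanova and Eshraghi classified it first for $\gamma=2$~\cite{PIEcubic}
and then for all~$\gamma$~\cite{PIE}. Their result is Theorem~\ref{main} below.
Their proof passes through two auxiliary classifications, each with its own equivalence group.
For $V=V(t)$ it uses a chain of seven lemmas based on the subalgebras of $sl(2,\mathbb R)$.
For $V=V(x)$ it uses one branch of a compatibility analysis, followed by
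transformations that match the resulting potentials with the final list.
The theorem was later included in the theory of normalized classes~\cite{PKE}.
Related classifications, for cubic--quintic~\cite{OG}, linear~\cite{KBP} and
multidimensional~\cite{KP} equations, also proceed by classifying low-dimensional
algebras of vector fields.

In the present proof both auxiliary classifications are replaced by one lemma on the potentials
\begin{equation}\label{U}
U(\kappa,a,w)=\kappa x^{-2}+ax^2+iw,\qquad \kappa\in\mathbb C,\quad a,w\in\mathbb R.
\end{equation}
On the curve $w^2=\hg^2a$ such a potential is equivalent to $\kappa x^{-2}$.
Off this curve its time variable is determined up to an affine change,
so that only a scaling of $(a,w)$ remains.
These two facts give completeness, maximality and inequivalence together.
The critical power $\gamma=4$ is the value at which the curve, otherwise a parabola, becomes a line.

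Several ingredients are known, and we prove them again to keep the argument self-contained.
Theorems~\ref{trans} and~\ref{ops} are stated in~\cite{PIE};
we obtain both from one application of the direct method, cf.~\cite{PKE,KP}.
The straightening of one symmetry (Lemma~\ref{straight}) and the freezing of~$t$ (Section~\ref{secx})
are taken from~\cite{PIE}; the latter technique goes back to~\cite{NP}.
The relation $w^2=\hg^2a$ occurs in~\cite{PIE} as one of the branching conditions.
The change of variables in Lemma~\ref{lens} is a lens transformation~\cite{Niederer1973,Carles},
and the substitutions $T=\tan2t$ and $T=-e^{-4t}$ of~\cite{PIE} are inverse to special cases of it.
The invariant integer~$k$ used below is borrowed from~\cite{KBP}.
Our contribution is the derivation of the whole list from Lemma~\ref{plane}.

Section~\ref{secg} contains the preliminary computations and the statement of the theorem.
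The proof is completed in Sections~\ref{sect} and~\ref{secx}.

\section{General Case {\mathversion{bold}$V=V(t,x)$}}\label{secg}

As usual, the problem is local: $(t,x)$ runs through a small rectangle, and $\psi\ne0$.
A point transformation maps one equation to another if its second prolongation
maps the corresponding submanifolds of the jet space to each other.
We then call the potentials equivalent and write $V\sim\tilde V$.
Two examples are the reflections
\[
I_x\colon\ (\tilde t,\tilde x,\tilde\psi,\tilde V)=(t,-x,\psi,V),\qquad
I_t\colon\ (\tilde t,\tilde x,\tilde\psi,\tilde V)=(-t,x,\psi^*,V^*).
\]

\begin{theorem}\label{trans}
A point transformation maps equation~\eqref{eq} with parameters $(\gamma,V)$
to the one with parameters $(\tilde\gamma,\tilde V)$ if and only if
$\tilde\gamma=\gamma$ and, up to $I_x$ and $I_t$,
\begin{gather}
\tilde t=T,\quad \tilde x=\sqrt{T_t}\,x+X,\quad \tilde\psi=T_t^{-1/\gamma}e^{i\theta}\psi,\qquad
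\theta=\frac{T_{tt}}{8T_t}x^2+\frac{X_t}{2\sqrt{T_t}}x+\Psi,\label{tr}\\
T_t\tilde V=V+\theta_t-\theta_x^2+\frac{i\hg}4\frac{T_{tt}}{T_t},\label{trV}
\end{gather}
where $T$, $X$, $\Psi$ are smooth real functions of~$t$ and $T_t>0$.
\end{theorem}

\begin{proof}
Let $\tilde t=T$, $\tilde x=Y$, $\tilde\psi=\Phi$, where at first $T$, $Y$, $\Phi$ depend on $t,x,\psi,\psi^*$.
Let $\Dt$ and $\Dx$ be the total derivatives.
Applying $\Dx$ twice to $\Phi=\tilde\psi(T,Y)$, we get
\[
\Dx^2\Phi-\tilde\psi_{\tilde t}\Dx^2T-\tilde\psi_{\tilde x}\Dx^2Y
=(\Dx T)^2\tilde\psi_{\tilde t\tilde t}+2(\Dx T)(\Dx Y)\tilde\psi_{\tilde t\tilde x}
+(\Dx Y)^2\tilde\psi_{\tilde x\tilde x}.
\]
The two equations express $\psi_{xx}$ and $\tilde\psi_{\tilde x\tilde x}$ through the first-order jet
and leave $\tilde\psi_{\tilde t\tilde t}$ free. Hence $\Dx T=0$, that is, $T=T(t)$.
Now $\tilde\psi_{\tilde x}=\Dx\Phi/\Dx Y$ and
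\begin{gather*}
T_t\tilde\psi_{\tilde t}=B\psi_t+\cdots,\qquad
(\Dx Y)^2\tilde\psi_{\tilde x\tilde x}=B\psi_{xx}+\cdots,\\
Bh:=(\Phi_\psi-\tilde\psi_{\tilde x}Y_\psi)h+(\Phi_{\psi^*}-\tilde\psi_{\tilde x}Y_{\psi^*})h^*.
\end{gather*}
The real-linear map~$B$ and the omitted terms depend only on $t,x,\psi,\psi_x$ and the conjugates.
The map~$B$ is invertible because the prolonged transformation is.
On $E=0$ we may take $h=\psi_{xx}$ as a free variable, with $\psi_t=ih+\cdots$.
The terms of $\tilde E=0$ that contain~$h$ give
\[
B(ih)=i\sigma Bh,\qquad \sigma=T_t/(\Dx Y)^2.
\]
Using this relation twice, we find $\sigma^2=1$. Thus $(\Dx Y)^2=|T_t|$, and $Y$ does not depend on $\psi,\psi^*$.
After reflections we have $T_t>0$, $Y=\sqrt{T_t}\,x+X(t)$ and $\sigma=1$.
Then $B$ is complex-linear, so $\Phi$ is holomorphic in~$\psi$.
Since $Y_t/Y_x=2\theta_x$,
\begin{equation}\label{Etilde}
T_t\tilde E=i\Dt\Phi-2i\theta_x\Dx\Phi+\Dx^2\Phi+T_t(|\Phi|^{\tilde\gamma}+\tilde V)\Phi.
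\end{equation}
Substitute $i\psi_t+\psi_{xx}=-(|\psi|^\gamma+V)\psi$.
The coefficients of $\psi_x^2$ and $\psi_x$ give $\Phi=R\psi+S$ with $R_x=i\theta_xR$,
where $R\ne0$ and $S$ are functions of $(t,x)$.
The remaining terms show that $T_t|\Phi|^{\tilde\gamma}\Phi-R|\psi|^\gamma\psi$ is holomorphic in~$\psi$.
Differentiation with respect to~$\psi^*$ yields
\[
\tilde\gamma\,T_t|\Phi|^{\tilde\gamma}\,z/z^*=\gamma|\psi|^\gamma,\qquad z=1+S/(R\psi).
\]
So the holomorphic function $z^2$ of~$\psi$ is real, hence constant, and $S=0$.
The same identity now gives $\tilde\gamma=\gamma$ and $|R|=T_t^{-1/\gamma}$.
Therefore $R=T_t^{-1/\gamma}e^{i\theta}$ for a suitable~$\Psi$, which is~\eqref{tr}.

Finally, for any transformation~\eqref{tr} and any $V$ and $\tilde V$, formula~\eqref{Etilde} becomes
\begin{equation}\label{identity}
T_t\tilde E=RE+\left(T_t\tilde V-V-\theta_t+\theta_x^2-\frac{i\hg}4\frac{T_{tt}}{T_t}\right)R\psi.
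\end{equation}
Hence~\eqref{trV} is both necessary and sufficient.
\end{proof}

The transformations of Theorem~\ref{trans} apply to every potential.
They therefore form the equivalence group of the class,
and equivalence under this group is the same as equivalence under arbitrary point transformations.
From now on $\gamma$ is fixed, and $A^{\max}(V)$ is the maximal Lie invariance algebra of~\eqref{eq}.
Put $M=i(\psi\p_\psi-\psi^*\p_{\psi^*})$, $I=\psi\p_\psi+\psi^*\p_{\psi^*}$ and
\[
D(\xi)=\xi\p_t+\frac12\xi_tx\p_x+\frac18\xi_{tt}x^2M-\frac1\gamma\xi_tI,\qquad
G(\chi)=\chi\p_x+\frac12\chi_txM.
\]

\begin{theorem}\label{ops}
The algebra $A^{\max}(V)$ consists of the operators $Q=D(\xi)+G(\chi)+\lambda M$
for which the real functions $\xi(t)$, $\chi(t)$, $\lambda(t)$ satisfy
\begin{equation}\label{cond}
\xi V_t+\left(\frac12\xi_tx+\chi\right)V_x+\xi_tV
=\frac18\xi_{ttt}x^2+\frac12\chi_{tt}x+\lambda_t+\frac{i\hg}4\xi_{tt}.
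\end{equation}
\end{theorem}

\begin{proof}
The flow of a symmetry consists of transformations~\eqref{tr}.
A family~\eqref{tr} with $T=t+\varepsilon\xi$, $X=\varepsilon\chi$, $\Psi=\varepsilon\lambda$
to first order in~$\varepsilon$ has the derivative~$Q$ at $\varepsilon=0$.
Put $\tilde V=V(\tilde t,\tilde x)$ in~\eqref{identity} and differentiate at $\varepsilon=0$.
This shows that, on $E=0$, the prolongation of~$Q$ applied to~$E$ equals $\psi$ times
the difference of the two sides of~\eqref{cond}.
So~\eqref{cond} is the infinitesimal invariance criterion.
\end{proof}

\begin{note}\label{local}
The real part of~\eqref{cond}, taken at three values of~$x$, is a linear system of
ordinary differential equations that can be solved for $\xi_{ttt}$, $\chi_{tt}$ and $\lambda_t$.
Hence $\dim A^{\max}(V)\le6$, and restriction of symmetries to a smaller rectangle is injective.
Every rectangle thus contains one on which further shrinking does not change the algebra.
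We work on such rectangles and shrink them whenever necessary.
This is the meaning of ``locally'' below. Analyticity of~$V$ is not required.
\end{note}

An equivalence sends~$Q$ to a symmetry of the new equation. The image again has the form of Theorem~\ref{ops},
and its functions $\tilde\xi$ and $\tilde\chi$ are determined by $Q\tilde t$ and $Q\tilde x$.
In particular $\tilde\xi=T_t\xi$.
So the dimension~$k$ of the space of functions~$\xi$ occurring in $A^{\max}(V)$ is an invariant.

\begin{lemma}\label{straight}
Let $Q\in A^{\max}(V)\setminus\langle M\rangle$.
If $\xi\not\equiv0$, then $V$ is equivalent to a potential $V(x)$.
If $\xi\equiv0$, then $V\sim iW(t)$ with $W$ real.
\end{lemma}

\begin{proof}
For $T=t$, formula~\eqref{trV} reads $\tilde V=V+\frac12X_{tt}x-\frac14X_t^2+\Psi_t$.
Thus any real function of~$t$ can be removed from a potential by the choice of~$\Psi$.

If $\xi\not\equiv0$, we may assume $\xi>0$. The choice $T_t=1/\xi$ makes $\xi=1$,
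and then the choice $T=t$, $X_t=-\chi$ makes $\chi=0$.
Now~\eqref{cond} says $V_t=\lambda_t$, and we remove~$\lambda$ from~$V$.

If $\xi\equiv0$, then $\chi\not\equiv0$, since otherwise $\lambda_t=0$ by~\eqref{cond}.
We may assume $\chi>0$, and the choice $T_t=\chi^{-2}$ makes $\chi=1$.
Now~\eqref{cond} says $V_x=\lambda_t$.
The choice $T=t$, $X_t=-2\lambda$ removes the dependence on~$x$, and we then remove the real part.
\end{proof}

\begin{theorem}[\cite{PIE}]\label{main}
\begin{enumerate}[\rm(a)]
\item
Locally, every potential is equivalent to a potential from Table~1
whose maximal Lie invariance algebra is the one listed in its row.
\item
In Cases 2--5 and~7 the listed algebra is maximal for all admissible values of the parameters.
In Cases 0, 1 and~6 it is maximal unless the potential is equivalent to a case with a larger algebra.
\item
Different cases, with their listed algebras maximal, are inequivalent.
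One may assume $\nu\ge0$ in Case~2, $\nu\ge\hg/4$ in Case~3 and $\beta\ge0$ in Case~7.
Different values of the constant parameters then give inequivalent potentials.
\end{enumerate}
\end{theorem}

\begin{center}
\begin{minipage}{\textwidth}\centering
Table 1. The classification. The function $W(t)$ and the constants $\nu,\alpha,\beta$ are real.\\[1.5ex]
\small\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|l|l|c|}
\hline
N & $V$ & Basis of $A^{\max}$ & $k$\\
\hline
0 & $V(t,x)$ & $M$ & 0\\
1 & $iW(t)$ & $M,\ \p_x,\ G(t)$ & 0\\
2 & $\dfrac i2\dfrac{\hg t+\nu}{t^2+1}$,\quad $(\hg,\nu)\ne(0,0)$ & $M,\ \p_x,\ G(t),\ D(t^2+1)$ & 1\\
3 & $i\nu t^{-1}$,\quad $\nu\ne0,\ \hg/2$ & $M,\ \p_x,\ G(t),\ D(t)$ & 1\\
4 & $i$ & $M,\ \p_x,\ G(t),\ \p_t$ & 1\\
5 & $0$ & $M,\ \p_x,\ G(t),\ \p_t,\ D(t)$; also $D(t^2)$ if $\gamma=4$ & 2; 3\\
6 & $V(x)$ & $M,\ \p_t$ & 1\\
7 & $(\alpha+i\beta)x^{-2}$,\quad $(\alpha,\beta)\ne(0,0)$ & $M,\ \p_t,\ D(t)$; also $D(t^2)$ if $\gamma=4$ & 2; 3\\
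\hline
\end{tabular}
\end{minipage}
\end{center}

\begin{note}
Two details differ from the arXiv text of~\cite{PIE}.
The amplitude factor in~\eqref{tr} is printed there as $T_t^{-1/2}$, which is its value for $\gamma=2$.
We have also made explicit the restriction $(\hg,\nu)\ne(0,0)$, without which Case~2 would contain the zero potential.
\end{note}

We begin the proof of Theorem~\ref{main}. If $A^{\max}(V)=\langle M\rangle$, we are in Case~0.
Otherwise Lemma~\ref{straight} leaves two possibilities.
Either on some rectangle there is a symmetry with $\xi\equiv0$ outside $\langle M\rangle$,
and we may assume $V=iW(t)$; or there is no such symmetry, and we may assume $V=V(x)$.

\section{Case {\mathversion{bold}$V=V(t)$}}\label{sect}

We carry along a few more terms in the potential, so that the same computations serve Section~\ref{secx}.
For $V=\kappa x^{-2}+ax^2+bx+iW(t)$ with constants $\kappa\in\mathbb C$ and $a,b\in\mathbb R$,
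we compare powers of~$x$ in~\eqref{cond} and obtain
\begin{equation}\label{split}
\kappa\chi=0,\quad \chi_{tt}=4a\chi+3b\xi_t,\quad \lambda_t=b\chi,\quad
\xi_{ttt}=16a\xi_t,\quad 4(\xi W)_t=\hg\xi_{tt}.
\end{equation}

\begin{lemma}\label{lens}
Let $\xi(t)$ be a polynomial of degree at most two, positive on the interval considered,
with discriminant $\xi_t^2-2\xi\xi_{tt}=16a$. Then for all $\kappa\in\mathbb C$ and $w\in\mathbb R$
\begin{equation}\label{lensformula}
\kappa x^{-2}+i\,\frac{4w+\hg\xi_t}{4\xi}\ \sim\ U(\kappa,a,w).
\end{equation}
\end{lemma}

\begin{proof}
Take $T_t=1/\xi$ and $X=\Psi=0$. Then $\tilde x^2=x^2/\xi$, $\theta=-\xi_tx^2/(8\xi)$
and $\theta_t-\theta_x^2=ax^2/\xi^2$.
Formula~\eqref{trV} becomes $\tilde V=\xi V+a\tilde x^2-i\hg\xi_t/4$.
\end{proof}

The additive constant in~$T$ is free, so~\eqref{lensformula} holds near any prescribed point
in the domain of either side.

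\begin{lemma}\label{plane}
Let $\Pi=\{(a,w)\in\mathbb R^2\mid w^2=\hg^2a\}$.
\begin{enumerate}[\rm(i)]
\item If $(a,w)\in\Pi$, then $U(\kappa,a,w)\sim\kappa x^{-2}$.
\item If $(a,w)\notin\Pi$, then every symmetry of $U(\kappa,a,w)$ has constant~$\xi$, and $k=1$.
\item For points outside~$\Pi$, we have $U(0,a,w)\sim U(0,\tilde a,\tilde w)$ if and only if
$(\tilde a,\tilde w)=(s^2a,sw)$ for some real $s\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lens} near $t=0$, with $\xi=1-4wt/\hg$ if $\hg\ne0$ and $\xi=1-4at^2$ if $\hg=0$.
In both cases the discriminant is $16a$ and $4w+\hg\xi_t=0$.

(ii) The last two equations of~\eqref{split} with $W=w$ give
$16\hg^2a\xi_t=\hg^2\xi_{ttt}=4w\hg\xi_{tt}=16w^2\xi_t$.
Hence $\xi_t=0$. The value $\xi=1$ occurs because $\p_t$ is a symmetry.

(iii) The choice $T=t/s$, $X=\Psi=0$ realizes the scaling with any $s>0$.
The reflection~$I_t$ realizes $s=-1$, and $I_x$ acts trivially.
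Conversely, a transformation~\eqref{tr} sends $\p_t$ to an operator with $\tilde\xi=T_t$.
By~(ii), $T_t$ is a constant, say $1/s$, and so $\theta$ is linear in~$x$.
The coefficient of~$x^2$ and the imaginary part of~\eqref{trV} give $\tilde a=s^2a$ and $\tilde w=sw$.
\end{proof}

Now let $V=iW(t)$. System~\eqref{split} with $\kappa=a=b=0$ says that
$\lambda$ is constant, $\chi$ is any polynomial of degree at most one,
and $\xi$ is a polynomial of degree at most two such that
\begin{equation}\label{W}
4\xi W=4w+\hg\xi_t\quad\mbox{for some constant } w.
\end{equation}
If the only such polynomial is $\xi=0$, we have Case~1.
Otherwise we may assume $\xi>0$, and Lemma~\ref{lens} gives $V\sim U(0,a,w)$.

If $(a,w)\in\Pi$, then $V\sim0$ by Lemma~\ref{plane}(i). For $W=0$ the equations for~$\xi$ are
$\xi_{ttt}=\hg\xi_{tt}=0$, which gives the algebra of Case~5.

It remains to consider the points outside~$\Pi$.
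The potentials of Cases 2, 3 and~4 are the left-hand sides of~\eqref{lensformula} with $\kappa=0$ and
\[
\begin{array}{lll}
\mbox{Case 2:}\quad & \xi=t^2+1,\quad & (a,w)=(-1/4,\ \nu/2),\\[.5ex]
\mbox{Case 3:} & \xi=t, & (a,w)=(1/16,\ \nu-\hg/4),\\[.5ex]
\mbox{Case 4:} & \xi=1, & (a,w)=(0,\ 1).
\end{array}
\]
(In Case~3 we may assume $t>0$, since $I_t$ preserves $i\nu t^{-1}$.)
The restrictions on~$\nu$ in Table~1 say exactly that these points lie outside~$\Pi$.
Each orbit of the scaling $(a,w)\mapsto(s^2a,sw)$ outside~$\Pi$ contains exactly one of these points with $w\ge0$.
By Lemma~\ref{plane}(iii), Cases 2--4 with $\nu\ge0$ in Case~2 and $\nu\ge\hg/4$ in Case~3
therefore exhaust the remaining potentials and are pairwise inequivalent.
In each of them the displayed~$\xi$ satisfies~\eqref{W}, and $k=1$ by Lemma~\ref{plane}(ii).
So the listed algebras are maximal.

\section{Case {\mathversion{bold}$V=V(x)$}}\label{secx}

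\begin{lemma}\label{stationary}
Suppose that $V=V(x)$ and that every symmetry with $\xi\equiv0$ is a multiple of~$M$.
Then either $A^{\max}(V)=\langle M,\p_t\rangle$ or $V\sim\kappa x^{-2}$ with $\kappa\ne0$.
\end{lemma}

\begin{proof}
By the assumption, the symmetries with constant~$\xi$ form the space $\langle M,\p_t\rangle$.
Suppose that another symmetry exists, and fix a time at which $\xi_t\ne0$.
After a shift of~$x$, condition~\eqref{cond} at this time takes the form
\[
xV_x+2V=4ax^2+3bx+2(c+iw)
\]
with real constants $a,b,c,w$. Hence $V=\kappa x^{-2}+ax^2+bx+c+iw$, and we remove~$c$ by $\Psi=-ct$.
These transformations do not change~$\xi$.

If $\kappa$ were zero, system~\eqref{split} would have solutions with $\xi=0$ and $\chi\ne0$, contrary to the assumption.
So $\kappa\ne0$, and~\eqref{split} gives $\chi=0$ and $b\xi_t=0$. Thus $b=0$ and $V=U(\kappa,a,w)$.
Since $\xi$ is not constant, $(a,w)\in\Pi$ by Lemma~\ref{plane}(ii), and $V\sim\kappa x^{-2}$ by Lemma~\ref{plane}(i).
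\end{proof}

The two alternatives of Lemma~\ref{stationary} are Cases~6 and~7, with $\kappa=\alpha+i\beta$.
In Case~7, system~\eqref{split} reads $\chi=\lambda_t=\xi_{ttt}=\hg\xi_{tt}=0$, which gives the listed algebra.
If a transformation~\eqref{tr} maps $\kappa x^{-2}$ to $\tilde\kappa\tilde x^{-2}$, then by~\eqref{trV} the difference
$\tilde\kappa\,(x+X/\sqrt{T_t}\,)^{-2}-\kappa x^{-2}$ is a polynomial in~$x$. Hence $\tilde\kappa=\kappa$.
The reflection~$I_x$ preserves~$\kappa$, and $I_t$ conjugates it.
So $(\alpha,|\beta|)$ is a complete invariant in Case~7.

We have now proved~(a) and the first assertion of~(b).
The second assertion of~(b) follows from~(a), because by~\eqref{cond} the operators listed
in Cases 0, 1 and~6 are symmetries for all potentials of those forms.
Finally, the invariant pair $(\dim A^{\max},k)$ takes different values in different rows of Table~1,
except in Cases 2--4, which were separated in Section~\ref{sect}.
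This proves~(c) and completes the proof of Theorem~\ref{main}.\hfill$\square$

\begin{note}\label{explicit}
The proof makes the exceptions in~(b) explicit.
The algebra of Case~1 is maximal unless $W$ satisfies~\eqref{W} with a nonzero polynomial~$\xi$ of degree at most two.
The algebra of Case~6 is maximal unless, up to a shift of~$x$ and a real additive constant,
$V=ax^2+bx+iw$ or $V=U(\kappa,a,w)$ with $(a,w)\in\Pi$.
Indeed, if $V(x)$ has a symmetry with $\xi=0$ and $\chi\ne0$, then~\eqref{cond} shows that $V_x$ is real and linear in~$x$.
Otherwise the proof of Lemma~\ref{stationary} applies.
For example, $V=ie^t$ belongs to Case~1 and $V=x^3$ belongs to Case~6.

For $V=itx$, condition~\eqref{cond} gives $\xi_{ttt}=0$ and $2\xi+3t\xi_t=0$, whence $\xi=\chi=\lambda_t=0$.
So Case~0 also occurs, and $\langle M\rangle$ is the algebra common to all equations~\eqref{eq}.
\end{note}

\section{Conclusion}

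Once the transformations and the condition~\eqref{cond} are known, the classification needs three steps:
straightening one symmetry, integrating one first-order linear equation, and applying Lemma~\ref{plane}.
The five cases of Table~1 without arbitrary functions come from one picture.
The curve~$\Pi$ gives Case~5 for $\kappa=0$ and Case~7 for $\kappa\ne0$.
For $\kappa=0$, the points outside~$\Pi$ give Case 2, 3 or~4 according as $a$ is negative, positive or zero.

The stationary potentials with additional symmetries, which are tabulated separately in~\cite{PIE},
are described by Note~\ref{explicit}, and their algebras are the solution spaces of the
constant-coefficient system~\eqref{split}.
Lemmas~\ref{straight} and~\ref{stationary} use the fact that there is only one space variable.
It would be interesting to know whether a similar family of stationary potentials
can shorten the two-dimensional classification of~\cite{KP}.

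\end{document}
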